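\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\title{Laughlin Zero Modes and Ideal Chern Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a band of real analytic Bloch functions on the plane be given. If the band is ideal, in the sense that it is given by theta functions of order one in a complex coordinate, then short range repulsions are known to have exact zero modes at the filling $1/m$. We prove the converse for every $m\geq 2$, hence both for bosons and for fermions. We deduce it from an inverse theorem which needs no periodicity: a space of analytic functions with a zero mode at this filling is, up to bounded codimension, a complete linear system on an algebraic curve of bounded genus.
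\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R^2$ be a lattice. A band attaches a Bloch function $\psi_\chi$ on $\R^2$ to each unitary character $\chi$ of $\Lambda$. The $\psi_\chi$ with $\chi^N=1$ span the $N^2$-dimensional space $W_N$ of one-particle states on the torus $\R^2/N\Lambda$. A state of $k$ particles is an element $\Psi(x_1,\dots,x_k)$ of $W_N^{\otimes k}$, and its filling is $k/N^2$. Fix $m\geq2$. We call $\Psi\neq0$ a \emph{zero mode of order $m$} if it is symmetric for even $m$, anti-symmetric for odd $m$, and vanishes to order at least $m$ when two of the $x_i$ coincide. For scalar Bloch functions, these are the states of zero energy for the short range repulsions of Haldane \cite{Hal} and Trugman and Kivelson \cite{TK}. The case $m=2$ is that of bosons with the interaction $\sum\delta(x_i-x_j)$. The case $m=3$ is that of fermions with the interaction $\sum\nabla^2\delta(x_i-x_j)$.

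In the lowest Landau level, Laughlin's function \cite{Lau} and its periodic version \cite{HR} are zero modes at the filling $1/m$. Roy \cite{Roy} proposed conditions on the geometry of a band under which it should behave like this Landau level. Ledwith, Tarnopolsky, Khalaf and Vishwanath \cite{LTKV} found exact zero modes in the chiral model of twisted bilayer graphene. Wang, Cano, Millis, Liu and Yang \cite{Wang} showed that the bands of Chern number one with ideal quantum geometry have the form
\begin{equation}\label{ideal}
\psi_\chi(x)=\theta_\chi(z(x))\,\mathcal N(x),
\end{equation}
where $z$ is a linear complex coordinate, $\theta_\chi$ is a theta function of order one and $\mathcal N$ does not depend on $\chi$. Ledwith, Vishwanath and Parker \cite{LVP} allowed $z$ to be non-linear in their notion of a vortexable band; see also \cite{ERC}. We call the bands (\ref{ideal}) \emph{ideal}, whether or not $z$ is linear. All of them have zero modes at the filling $1/m$.

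These works give a sufficient condition for the existence of zero modes. To our knowledge, whether the condition is necessary has remained open, both for $m=2$ and for $m=3$. We show that it is necessary for real analytic Bloch functions, with any number of components. By elliptic regularity, this covers the isolated bands of periodic Schr\"odinger and Dirac operators with analytic coefficients. The precise definitions are in \S\ref{bands}.

\begin{introthm}{\ref{main}}
For a real analytic band the following are equivalent.

(i) For some $m\geq2$ and some constant $\gamma$, there are infinitely many $N$ such that $W_N$ has a zero mode of order $m$ with at least $(N^2-\gamma)/m$ particles.

(ii) The band is ideal.

(iii) For all $m\geq2$, $N\geq1$ and $1\leq k\leq N^2/m$, the space $W_N$ has a zero mode of order $m$ with $k$ particles.
\end{introthm}

In particular, a band has exact bosonic zero modes at the filling $1/2$ on arbitrarily large tori if and only if it has exact fermionic ones at the filling $1/3$.

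Most of the proof does not use periodicity. For a space $W$ of functions, let $K(W)$ be the field generated over $\C$ by the ratios of its elements.

\begin{introthm}{\ref{inverse}}
For $m\geq2$ and $\gamma\geq0$ there is a constant $B$ with the following property. Let $W$ be a space of complex valued real analytic functions on a connected manifold, of finite dimension $r\geq B$. Suppose that $W$ has a zero mode of order $m$ with at least $(r-\gamma)/m$ particles. Then $W$ has a subspace $W'$ of codimension at most $B$ such that $K(W')$ is the function field of a smooth projective curve $C$ of genus at most $B$, and such that for $0\neq f\in W'$ we have
$$
f^{-1}W'\subseteq L(D)
$$
for a divisor $D$ on $C$ of degree at most $r+B$.
\end{introthm}

We now describe the proof. Fixing one variable of a zero mode produces a zero mode with one particle fewer, and lowers the number of functions that it involves by at least $m$. At the filling $1/m$ this number must drop by exactly $m$ at almost every step. This forces the functions to be holomorphic in a single variable $x$, up to a common factor. They then define a holomorphic curve $\lambda(x)$ in a projective space.

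The main difficulty is to show that this curve is algebraic. For $m=2$ it lies on many quadrics. For $m\geq3$ it only satisfies differential equations, and these can have transcendental solutions. For example, $b\sinh a(x-y)-a\sinh b(x-y)$ is a zero mode of order $3$ for general $a$ and $b$. We prove that, when there are many particles, every first order deformation of the curve which respects these equations is a change of parameter. We apply this to the universal deformation $d\lambda$, with values in K\"ahler differentials. This gives algebraicity, and also a bound for the degree once all but boundedly many of the variables are fixed. The symmetry of the divisor of $\Psi$ then gives the bound for $\deg D$.

Several ingredients have precedents. For $m=2$ the zero modes form a prolongation of the space of quadrics through a variety, and give equations of its secant varieties \cite{SS}. Varieties whose secant varieties are extremal are studied in \cite{CR} and \cite{CK} by means of tangential projections, which correspond to fixing a variable. If $\Psi$ is the square of a determinant, Theorem \ref{inverse} concerns a space $A$ for which $A^2$ is small, as in the function field version of Freiman's problem \cite{BCZ}. Letting several particles coincide is the basic operation in \cite{WW}. Differentiating K\"ahler differentials in order to bound a transcendence degree is a technique of Ax \cite{Ax}.

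Some questions remain open. Our constant $B$ comes from a compactness argument, and we do not compute it. At fillings strictly between $1/(m+1)$ and $1/m$ we prove holomorphy (Theorem \ref{holomorphy}) but not a classification. We also do not treat tight binding models, where unique continuation is not available.

{\bf Outline.} In \S2 we introduce contractions of zero modes and reduce to functions of one complex variable. In \S3 we prove the infinitesimal rigidity of the curve and deduce that it is algebraic of bounded degree. Theorem \ref{inverse} is proved in \S4, and Theorem \ref{main} in \S5.

{\bf Notation.} In \S\S2--4 the integer $m\geq2$ is fixed, and all zero modes have order $m$. A point is \emph{general} if it lies outside the zero set of a suitable non-zero analytic function. A point of an algebraic curve is \emph{generic} if it is not defined over a countable algebraically closed field of definition of the objects already chosen. We write $L(D)$ for the Riemann--Roch space of a divisor $D$, and $\Delta(x_1,\dots,x_k):=\prod_{i<j}(x_i-x_j)$. We use Clifford's theorem and the general position theorem, for which we refer to \cite[Chapter III]{ACGH}.

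\section{Zero modes and their contractions}

Let $M$ be a connected real analytic manifold. A \emph{space} will mean a non-zero finite dimensional complex vector space of real analytic functions $M\to\C$. Restriction to a coordinate ball is injective, so in \S\S2--4 we may assume that $M$ is a ball. We let $\mathcal F$ be the fraction field of its ring of analytic functions.

\subsection{Osculating spaces}

Let $V$ be a space. Its \emph{rank} is the dimension over $\mathcal F$ of the span of the differentials of the elements of $K(V)$. Let $\lambda(x)\in V^*$ be evaluation at $x$, and let $O_a(x)\subseteq V^*$ be the span of the derivatives of $\lambda$ of order at most $a$ at $x$. The annihilator of $O_{n-1}(x)$ is the subspace $V(-nx)$ of functions which vanish to order at least $n$ at $x$.

\begin{lemma}\label{jets}
Let $x$ be general and suppose that $V(-nx)\neq0$. Then $V(-nx)$ has codimension at least $n$. The codimension is at least $n+1$ if $n\geq2$ and the rank of $V$ is at least $2$. If $V$ consists of holomorphic functions on a disc, then $\lambda(x),\lambda'(x),\dots,\lambda^{(\dim V-1)}(x)$ is a basis of $V^*$.
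\end{lemma}

\begin{proof}
At a general point $\dim O_0=1$, and $\dim O_1-1$ is the rank of $V$. If $O_a=O_{a+1}$ at general points, then $O_a$ is constant on an open set. It then contains all the $\lambda(x)$ for $x$ in this set, so it is $V^*$. Hence $\dim O_a$ increases strictly until it reaches $\dim V$. All three statements follow.
\end{proof}

We will also need to know that projecting from an osculating space is birational.

\begin{lemma}\label{birational}
Let $C$ be a smooth projective curve. Let $V\subset\C(C)$ have finite dimension at least $m+3$, with $K(V)=\C(C)$. Then $K(V(-mx))=\C(C)$ for generic $x\in C$.
\end{lemma}

\begin{proof}
Suppose not. For generic $u$, the fiber through $u$ of the map defined by $V(-mx)$ contains a point $v\neq u$, and
\begin{equation}\label{fiber}
\lambda(v)\in\C\lambda(u)+O_{m-1}(x).
\end{equation}
The locus of $(x,u,v)$ is an irreducible surface in $C^3$, which is generically finite over both the $(x,u)$-plane and the $(x,v)$-plane. Near a general point of this surface we write $v=v(x,u)$. The coefficients in (\ref{fiber}) are then holomorphic.

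Suppose that $v$ does not depend on $x$, and fix a general $u$. Since $K(V)=\C(C)$, the vectors $\lambda(u)$ and $\lambda(v)$ are independent. By Lemma \ref{jets}, applied to their annihilator, they remain independent modulo $O_{m-1}(x)$ for general $x$. This contradicts (\ref{fiber}).

If $v$ depends on $x$, we differentiate (\ref{fiber}) with respect to $x$ and obtain
$$
O_1(v)+O_m(x)\subseteq\C\lambda(u)+O_m(x).
$$
The pair $(x,v)$ is general, so the left hand side has dimension $m+3$ by Lemma \ref{jets}. The right hand side has dimension at most $m+2$, which is again a contradiction.
\end{proof}

\subsection{Contractions and the excess}\label{contractions}

\begin{definition}
A \emph{zero mode} with $k\geq1$ particles in a space $W$ is a non-zero $\Psi\in W^{\otimes k}$ which is multiplied by $(-1)^m$ under every transposition and, as a function on $M^k$, vanishes to order at least $m$ along each diagonal $x_i=x_j$. Its \emph{support} $S(\Psi)\subseteq W$ is the span of the functions $\Psi(\cdot,y_2,\dots,y_k)$. Its \emph{excess} is
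$$
e(\Psi):=\dim S(\Psi)-m(k-1)-1.
$$
\end{definition}

Note that $\Psi\in S(\Psi)^{\otimes k}$. For $1\leq j\leq k$ and $y\in M^{k-j}$, let $\Psi_y$ be the function of $j$ variables obtained by setting the other variables equal to $y$. A \emph{contraction} of $\Psi$ is an element of the span of the $\Psi_y$, for some $j$. This span is finite dimensional, so it contains limits of its elements, and in particular derivatives with respect to $y$. A non-zero contraction is a zero mode whose support lies in $S(\Psi)$.

If $k\geq2$ and $y\in M$ is general, then $0\neq S(\Psi_y)\subseteq S(\Psi)(-my)$. By Lemma \ref{jets},
\begin{equation}\label{drop}
e(\Psi_y)\leq e(\Psi),\quad\text{with equality only if $S(\Psi)$ has rank one.}
\end{equation}
The excess is $0$ when $k=1$, so it is always non-negative.

A \emph{general sequence} is a dense sequence $y_1,y_2,\dots$ in $M$ such that every tuple of distinct terms is general. We will impose only countably many conditions of this kind, so independent random points have this property almost surely. For a set $I$ of fewer than $k$ indices, let $\Psi_I$ be obtained by fixing $|I|$ variables at the points $y_l$, $l\in I$, and put $V_I:=S(\Psi_I)$. If $I\subseteq J$, then $V_J\subseteq V_I$. By density, the $\Psi_I$ with $|I|=k-1$ span $S(\Psi)$. For $|I|=k-i$ the dimension of $V_I$ is a number $r_i$ which depends only on $i$, and
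\begin{equation}\label{sum}
e(\Psi)=\sum_{i=2}^k(r_i-r_{i-1}-m).
\end{equation}
Every term of this sum is non-negative.

By a \emph{closure operation} on the subfields of $\mathcal F$ we mean a map $\mathcal K\mapsto\overline{\mathcal K}$ which preserves inclusions, is idempotent and satisfies $\mathcal K\subseteq\overline{\mathcal K}$.

\begin{lemma}\label{exchange}
Let $3\leq i\leq k$. Suppose that $\overline{K(V_J)}=\overline{K(V_I)}$ whenever $I\subset J$, $|I|=k-i$ and $|J|=k-i+1$. Then all these fields are equal to $\overline{K(S(\Psi))}$.
\end{lemma}

\begin{proof}
Call two index sets of the same size adjacent if they differ in one element. Any two sets of the same size are joined by a chain of adjacent ones. Hence the fields in the statement are all equal to one field $\mathcal K$. If $A$ and $A'$ are adjacent of size $k-1$, then $A\cap A'$ contains a set $J$ of size $k-i+1$, so $\Psi_A/\Psi_{A'}\in K(V_J)\subseteq\mathcal K$. Using chains, the same holds for all $A$ and $A'$ of size $k-1$. Therefore $K(S(\Psi))\subseteq\mathcal K\subseteq\overline{K(S(\Psi))}$.
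\end{proof}

\subsection{Reduction to one complex variable}\label{reduction}

\begin{theorem}\label{holomorphy}
If $\Psi$ is a zero mode with $k$ particles and $\dim S(\Psi)<(m+1)(k-1)$, then $S(\Psi)$ has rank one.
\end{theorem}

\begin{proof}
The hypothesis says that $e(\Psi)\leq k-3$. Therefore some term of (\ref{sum}) with $3\leq i\leq k$ is zero. By (\ref{drop}), $V_I$ has rank one for $|I|=k-i$. If $J\supset I$ has one more element, then $\dim V_J\geq m+1$, so $V_J$ also has rank one. Let $\overline{\mathcal K}$ be the field of those elements of $\mathcal F$ whose differentials lie in the $\mathcal F$-span of $d\mathcal K$. The statement follows from Lemma \ref{exchange} for this closure operation.
\end{proof}

\begin{remark}
For $m=2$ the bound is sharp. Let $k\geq3$, and let $\Psi$ be the square of the determinant formed from the functions $1,t,\dots,t^{k-2},s$ of two variables $s,t$. Then $S(\Psi)$ has dimension $3k-3$ and rank two. Some form of unique continuation is also needed: from $k$ smooth functions with disjoint supports one can form zero modes of every order with $k$ particles.
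\end{remark}

Suppose that $W=S(\Psi)$ has rank one. Extend its elements holomorphically to a complex neighbourhood of a general point of $M$. The induced map to $\PP(W^*)$ has constant rank one there. After shrinking the neighbourhood, we obtain a holomorphic submersion $\phi$ onto the unit disc $\D$ which has a section, a nowhere vanishing function $f$, and a space $W_0$ of holomorphic functions on $\D$ with $W=f\cdot\phi^*W_0$. This identifies $K(W)$ with $K(W_0)$, compatibly with subspaces. Restriction to the section shows that $\Psi$ corresponds to a zero mode with support $W_0$.

We call zero modes made of holomorphic functions on $\D$ \emph{holomorphic}. Such a zero mode has the form $\Psi=\Delta^mP_\Psi$, with $P_\Psi$ holomorphic and symmetric. For $t<k$ and $x\in\D$, we put
$$
\Psi^{[t]}_x:=\prod_{i>t}(x-x_i)^{mt}\cdot\Delta(x_{t+1},\dots,x_k)^m\cdot P_\Psi(x,\dots,x,x_{t+1},\dots,x_k).
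$$
This is the limit of $\Psi/\Delta(x_1,\dots,x_t)^m$ as $x_1,\dots,x_t\to x$, so it is a contraction of $\Psi$. Its support lies in $S(\Psi)(-mt\,x)$. If $x$ is general and $\Psi_x^{[t]}\neq0$, then $e(\Psi^{[t]}_x)\leq e(\Psi)$ by Lemma \ref{jets}.

\section{Infinitesimal rigidity}

In this section we show that the support of a sufficiently non-degenerate holomorphic zero mode defines an algebraic curve. We work over an arbitrary differential field, since this will give the bound for the degree in \S\ref{degree}.

\subsection{The properties (P1)--(P3)}\label{properties}

Let $\K\subseteq F$ be fields of characteristic $0$, and let $f\mapsto f'$ be a derivation of $F$ which vanishes on $\K$. Let $\Phi$ be a multilinear form on $\K^\rho$ in $j\geq3$ arguments, which is multiplied by $(-1)^m$ under transpositions. For $u,v,w\in F^\rho$, we denote by $uv$ the form $\Phi(u,v,\cdot,\dots,\cdot)$, and by $uvw$ the form $\Phi(u,v,w,\cdot,\dots,\cdot)$. Put
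$$
q_n(x,y):=(x-y)^m(x+y)^{n-1}.
$$
We consider the following properties of a vector $\lambda\in F^\rho$.

(P1) \emph{Vanishing.} We have $\lambda^{(a)}\lambda^{(b)}=0$ for $a+b<m$.

(P2) \emph{Annihilator of a pair.} If $w\in F^\rho$ and $\lambda'\lambda^{(m-1)}w=0$, then $w$ is an $F$-linear combination of $\lambda,\lambda',\dots,\lambda^{(2m-1)}$.

(P3) \emph{Test forms.} For each $2\leq n\leq2m-1$ there is an $F$-linear functional $\varphi_n$ such that
$$
\varphi_n(\lambda^{(a)}\lambda^{(b)})=(\partial_x^a\partial_y^bq_n)(0,0)\qquad\text{for }a+b\leq m+n-1.
$$

\begin{definition}\label{good}
A holomorphic zero mode $\Phi$ with $j\geq2m$ particles is \emph{good} if $P_\Phi(x,\dots,x)$ is not identically zero and $e(\Phi_x^{[2]})=e(\Phi)$ for general $x$.
\end{definition}

Let $V=S(\Phi)$. We regard $\Phi$ as a multilinear form on $V^*\simeq\C^\rho$, so that $\Phi(\lambda(x_1),\dots,\lambda(x_j))=\Phi(x_1,\dots,x_j)$. We regard $\lambda$ as a vector over the field $F$ of meromorphic functions on $\D$.

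\begin{lemma}\label{goodP}
If $\Phi$ is good, then $\lambda$ satisfies (P1)--(P3).
\end{lemma}

\begin{proof}
The property (P1) expresses the vanishing of $\Phi$ along $x_1=x_2$.

The value of $\lambda'\lambda^{(m-1)}$ at $x$ is $(-1)^{m-1}m!\,\Phi^{[2]}_x$. For general $x$, the equality of the excesses gives $S(\Phi^{[2]}_x)=V(-2m\,x)$. The annihilator of this subspace is $O_{2m-1}(x)$, which proves (P2).

The property (P3) asks for a solution of a linear system with holomorphic coefficients. It suffices to solve it at each point $x_0$ with $P_\Phi(x_0,\dots,x_0)\neq0$. Translate so that $x_0=0$, and consider
$$
\frac{\Phi(x,y,t_1,\dots,t_{j-2})}{\Delta(t_1,\dots,t_{j-2})^m}=(x-y)^m\prod_{l=1}^{j-2}\big((x-t_l)(y-t_l)\big)^m\cdot P_\Phi(x,y,t_1,\dots,t_{j-2}).
$$
Since $n-1\leq j-2$, we may take the Taylor coefficient $Q(x,y)$ of the monomial
$$
\prod_{l<n}t_l^{2m-1}\prod_{l\geq n}t_l^{2m}.
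$$
It is a contraction of $\Phi$, so $Q(x,y)=\varphi(\lambda(x)\lambda(y))$ for a linear functional $\varphi$. The factor in front of $P_\Phi$ is homogeneous. Hence $Q$ is equal to $(-m)^{n-1}P_\Phi(0)\,q_n$, up to terms of higher degree. A multiple of $\varphi$ therefore solves the system at $x_0$.
\end{proof}

\subsection{Algebraicity}

\begin{proposition}\label{rigid}
In the setting of \S\ref{properties}, suppose that $\lambda\neq0$ satisfies (P1)--(P3). Then the ratios of the coordinates of $\lambda$ generate a field of transcendence degree at most one over $\K$.
\end{proposition}

\begin{proof}
Let $\Omega:=\Omega^1_{F/\K}$. The derivation induces an additive map $\omega\mapsto\omega'$ on $\Omega$, with $(f\omega)'=f'\omega+f\omega'$ and $(df)'=d(f')$. Put $\xi:=d\lambda\in\Omega^\rho$. The products $uv$ and $uvw$ still make sense when one factor lies in $\Omega^\rho$. Applying $d$ to (P1), we obtain
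\begin{equation}\label{linear}
\xi^{(a)}\lambda^{(b)}+\lambda^{(a)}\xi^{(b)}=0\qquad\text{for }a+b<m.
\end{equation}

Take $(a,b)=(0,1)$ and insert $\lambda^{(m-1)}$ as a third argument. Since $\lambda\lambda^{(m-1)}=0$, we find that $\lambda'\lambda^{(m-1)}\xi=0$. We expand $\xi$ in a basis of $\Omega$ and apply (P2) to each coefficient. This gives
$$
\xi=\sum_{i=0}^{2m-1}\lambda^{(i)}\omega_i,\qquad\omega_i\in\Omega.
$$

We claim that $\omega_i=0$ for $i\geq2$. Otherwise, let $n\geq2$ be the largest index with $\omega_n\neq0$. Then $\xi^{(a)}$ is the sum of $\lambda^{(a+n)}\omega_n$ and of terms which involve lower derivatives of $\lambda$. Apply $\varphi_n$ to (\ref{linear}) with $a+b=m-1$. As $q_n$ is homogeneous of degree $m+n-1$, the lower terms are killed, and we are left with
$$
\big(\partial_x^a\partial_y^b(\partial_x^n+\partial_y^n)q_n\big)\cdot\omega_n=0.
$$
This holds whenever $a+b=m-1$, so the form $(\partial_x^n+\partial_y^n)q_n$ of degree $m-1$ is zero. On the other hand, in the coordinates $u=x-y$ and $v=x+y$ this form is
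$$
2\sum_{i\text{ even}}\binom ni\partial_u^i\partial_v^{n-i}(u^mv^{n-1}).
$$
The coefficient of $u^{m-2}v$ in it is $2\binom n2m(m-1)(n-1)!$, which is not zero. This proves the claim.

We now have $d\lambda=\lambda\omega_0+\lambda'\omega_1$. For any ratio $h$ of two coordinates of $\lambda$, it follows that $dh=h'\omega_1$. In characteristic $0$, algebraically independent elements have linearly independent differentials in $\Omega$. The statement follows.
\end{proof}

\subsection{A bound for the degree}\label{degree}

We call a space $V$ \emph{algebraic} if $K(V)$ has transcendence degree one. Its \emph{degree} is then the degree of the curve in $\PP(V^*)$ which is the Zariski closure of the points $[\lambda(x)]$.

\begin{proposition}\label{bounded}
For $j\geq2m$ and $c\geq0$ there is a constant $b$ such that the support of every good zero mode with $j$ particles and excess at most $c$ is algebraic of degree at most $b$.
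\end{proposition}

\begin{proof}
The support is algebraic by Lemma \ref{goodP} and Proposition \ref{rigid}. Suppose that there is a sequence $\Phi_\nu$ for which the degrees tend to infinity. We may assume that all the supports have the same dimension $\rho\geq3$. Choose a general basis $w_{\nu,1},\dots,w_{\nu,\rho}$ of $S(\Phi_\nu)$. A general projection to the plane is birational and preserves the degree. Hence the least degree of a polynomial relation between $w_{\nu,2}/w_{\nu,1}$ and $w_{\nu,3}/w_{\nu,1}$ tends to infinity.

Let $\K$ and $F$ be the ultrapowers of $\C$ and of the differential field of meromorphic functions on $\D$, with respect to a non-principal ultrafilter. In the chosen bases, the sequence defines a form $\Phi$ on $\K^\rho$ and a vector $\lambda\in F^\rho$. Each of (P1)--(P3) is a first order statement in the language of differential fields, with the coefficients of $\Phi$ and $\lambda$ as parameters. By \L o\'s's theorem, $\lambda$ satisfies (P1)--(P3). By Proposition \ref{rigid}, there is a non-trivial polynomial relation over $\K$ between $\lambda_2/\lambda_1$ and $\lambda_3/\lambda_1$. It gives relations of one fixed degree for infinitely many $\nu$, which is a contradiction.
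\end{proof}

\section{The inverse theorem}

We first show that, after a bounded number of particles has been removed, fixing all but boundedly many variables gives good zero modes. We then transfer the bound of Proposition \ref{bounded} to the whole support.

\subsection{Choice of a contraction}

\begin{proposition}\label{choice}
Let $c\geq0$ be an integer and $T:=2m+3c$. Let $\Psi$ be a holomorphic zero mode with $k>(c+1)T$ particles and $e(\Psi)\leq c$. Then there are an integer $j$ with $2m+c\leq j\leq T$, and a non-zero contraction $\Xi$ of $\Psi$ with $k'\geq k-c(T+2)$ particles and $e(\Xi)\leq c$, such that $k'>j$ and $\Xi_y$ is good for general $y\in\D^{k'-j}$.
\end{proposition}

\begin{proof}
Call $\Psi$ $t$-regular if $P_\Psi$ does not vanish identically on the locus $x_1=\dots=x_t$. Every zero mode is $1$-regular. Suppose that $\Psi$ is not $T$-regular, and let $t<T$ be maximal such that it is $t$-regular. Then $\Psi^{[t]}_x\neq0$ for general $x$. Moreover, $P_\Psi(x,\dots,x,x_{t+1},\dots,x_k)$ vanishes when $x_{t+1}=x$. Hence
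$$
S(\Psi^{[t]}_x)\subseteq S(\Psi)(-(mt+1)x),
$$
and $e(\Psi^{[t]}_x)<e(\Psi)$. We replace $\Psi$ by $\Psi_x^{[t]}$. Since the excess is non-negative, this can be repeated at most $c$ times. Thus, at the cost of at most $cT$ particles, we may assume that $\Psi$ is $T$-regular.

Fix all but $T$ variables at a point $y$. Put $\Phi_0:=\Psi_y$, and $\Phi_s:=(\Phi_{s-1})^{[2]}_{a_s}$ for $1\leq s\leq c+1$, where $a_s\in\D$. Up to powers of differences of the variables, $P_{\Phi_s}(x,\dots,x)$ is equal to
$$
P_\Psi(a_1,a_1,\dots,a_s,a_s,x,\dots,x,y).
$$
By $T$-regularity this is not identically zero. Let $e_s$ be the excess of $\Phi_s$ for general $(a_1,\dots,a_s,y)$. Then $c\geq e_0\geq\dots\geq e_{c+1}\geq0$, so $e_s=e_{s+1}$ for some $s\leq c$.

Choose general $a_1,\dots,a_s$, and let $\Xi$ be obtained from $\Psi$ by contracting a pair of particles at each of these points. Then $e(\Xi)\leq c$ and $\Xi_y=\pm\Phi_s$. For general $y$ this is a good zero mode with $j=T-2s$ particles.
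\end{proof}

\subsection{The divisor of a zero mode}

\begin{proposition}\label{divisor}
Let $\Psi$ be a holomorphic zero mode with $k$ particles and $e(\Psi)\leq c$. Let $c+3\leq j\leq k$, and suppose that $S(\Psi_y)$ is algebraic of degree at most $b$ for general $y\in\D^{k-j}$. If $k>b+2$, then $S(\Psi)$ is algebraic of degree at most $m(k-1)+b$.
\end{proposition}

\begin{proof}
Put $W:=S(\Psi)$. We use the notation of \S\ref{contractions}. For $|I|=k-3$ and for $|I|=k-2$, the field $K(V_I)$ has transcendence degree one. We apply Lemma \ref{exchange} with $i=3$ and with the relative algebraic closure as the closure operation. It shows that $W$ is algebraic.

Write $K(W)=\C(C)$, with $C$ smooth and projective. We identify $W$ with a base point free subspace of $H^0(C,\mathcal L)$, where the degree $d$ of $\mathcal L$ is the degree of $W$. Then $\Psi$ is a section of $\mathcal L^{\boxtimes k}$ on $C^k$. We choose the general sequence so that the images of its terms in $C$ are independent generic points.

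By (\ref{sum}), there is an $i$ with $3\leq i\leq j$ and $r_i=r_{i-1}+m$. Let $|I|=k-i$ and $V:=V_I$. Then $\dim V\geq2m+1\geq m+3$, and for all but finitely many $x\in C$ we have
\begin{equation}\label{minimal}
S((\Psi_I)_x)=V(-mx).
\end{equation}
Apply Lemma \ref{birational} on the curve with function field $K(V)$. It shows that $K(V_J)=K(V_I)$ whenever $J\supset I$ has one more element. By Lemma \ref{exchange} for the identity operation, $K(V)=\C(C)$. It follows that for $|I'|=k-j$ the space $V_{I'}$ also defines a birational map on $C$. Its moving part therefore has degree at most $b$. The same bound then holds for the moving part of $V_J$ when $|J|=k-2$.

Write $\operatorname{div}\Psi=\sum n_HH$, where $H$ runs over the irreducible components. Let $\deg_aH$ be the degree of the projection $H\to C^{k-1}$ which forgets $x_a$, and put $A(H):=\{a\mid\deg_aH>0\}$. Then $H$ is pulled back from $C^{A(H)}$, and
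$$
d=\sum_Hn_H\deg_1H.
$$
Since $W$ has no base points, $|A(H)|\geq2$ for all $H$.

Restrict $\Psi$ to $C\times C$ by giving generic values to $x_3,\dots,x_k$. A component with $1\in A(H)$ and $2\notin A(H)$ restricts to a union of fibers $\{p\}\times C$. Such fibers correspond to the base points of $V_J$, for $|J|=k-2$. A component with $1,2\in A(H)$ contains no such fiber, since otherwise it would be the inverse image of a divisor under the projection which forgets $x_2$. Therefore
\begin{equation}\label{twovariables}
\sum_{1,2\in A(H)}n_H\deg_1H\leq b.
\end{equation}
Suppose that $2<|A(H)|<k$. By symmetry, the sum (\ref{twovariables}) then has at least $\binom{k-2}{|A(H)|-2}\geq k-2>b$ terms, which is impossible. Hence
$$
\operatorname{div}\Psi=\sum_{a<a'}\mathrm{pr}_{aa'}^*\Pi+E.
$$
Here $\deg_1E\leq b$, and $\Pi$ is a symmetric effective divisor on $C\times C$ without fiber components. It remains to show that $\Pi$ is $m$ times the diagonal.

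By (\ref{minimal}), for general $x$ every element of $V(-mx)$ vanishes on the divisor $\Pi|_{C\times\{x\}}$. By Lemma \ref{jets}, the multiplicity of the diagonal is then exactly $m$. Suppose that $\Pi$ has another component, and let $(v(x),x)$ be a local branch of it near a general point. Since $\Pi$ is symmetric, in $V^*$ we have both
$$
\lambda(v)\in O_{m-1}(x)\qquad\text{and}\qquad\lambda(x)\in O_{m-1}(v).
$$
Write $\lambda(v(x))=\sum_{a=0}^nf_a(x)\lambda^{(a)}(x)$, with $f_n\neq0$ and $n\leq m-1$. Since $K(V)=\C(C)$, we have $n\geq1$. The vectors $\lambda(x),\dots,\lambda^{(2m-2)}(x)$ are independent. For $0\leq l\leq m-1$, the $l$-th derivative of $\lambda(v(x))$ has the leading term $f_n\lambda^{(n+l)}(x)$. Thus every non-zero element of $O_{m-1}(v)$ involves a derivative of $\lambda(x)$ of positive order. This contradicts $\lambda(x)\in O_{m-1}(v)$.
\end{proof}

\subsection{Conclusion}

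\begin{theorem}\label{inverse}
For $m\geq2$ and $\gamma\geq0$ there is a constant $B$ with the following property. Let $W$ be a space of complex valued real analytic functions on a connected manifold, of finite dimension $r\geq B$. Suppose that $W$ has a zero mode of order $m$ with at least $(r-\gamma)/m$ particles. Then $W$ has a subspace $W'$ of codimension at most $B$ such that $K(W')$ is the function field of a smooth projective curve $C$ of genus at most $B$, and such that for $0\neq f\in W'$ we have $f^{-1}W'\subseteq L(D)$ for a divisor $D$ on $C$ of degree at most $r+B$.
\end{theorem}

\begin{proof}
The zero mode $\Psi$ has excess at most $c:=\lceil\gamma\rceil+m-1$, and its number $k$ of particles is as large as we wish if $B$ is large. By \S\ref{reduction} we may assume that $\Psi$ is holomorphic. Let $\Xi$, $k'$ and $j$ be as in Proposition \ref{choice}, and put $W':=S(\Xi)$. Let $b$ be the largest of the constants of Proposition \ref{bounded} for the finitely many possible values of $j$. As $j\geq c+3$, Proposition \ref{divisor} applies to $\Xi$. Thus $W'$ is algebraic, and its degree $d$ satisfies
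$$
d\leq m(k'-1)+b\leq\dim W'-1+b.
$$
The codimension of $W'$ is at most $r-m(k'-1)-1\leq c+mc(T+2)$. We have $f^{-1}W'\subseteq L(D)$ with $\deg D=d$. If $r$ is large, then $\dim L(D)>d/2+1$, so $D$ is non-special by Clifford's theorem. The genus of $C$ is then $d+1-\dim L(D)\leq b$.
\end{proof}

\section{Periodic bands}

\subsection{Bands and ideal bands}\label{bands}

Let $\Lambda\subset\R^2$ be a lattice, $\hat\Lambda$ its torus of unitary characters and $\hat\Lambda[N]$ the $N$-torsion of $\hat\Lambda$. We fix a real analytic factor of automorphy $J_a(x)\in GL_n(\C)$, so that $J_{a+a'}(x)=J_a(x+a')J_{a'}(x)$ for $a,a'\in\Lambda$. This allows for several layers and for an integral magnetic flux. The simplest case is $n=1$ and $J_a=1$.

\begin{definition}
A \emph{real analytic band} is a family of lines $\C\psi_\chi$, for $\chi\in\hat\Lambda$, where $\psi_\chi:\R^2\to\C^n$ is a non-zero real analytic function with
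$$
\psi_\chi(x+a)=\chi(a)J_a(x)\psi_\chi(x).
$$
We require that, locally in $\chi$, the generators can be chosen to be jointly continuous in $(\chi,x)$. We also require that there is no $x$ at which all the $\psi_\chi$ vanish.
\end{definition}

Put $W_N:=\bigoplus_{\chi\in\hat\Lambda[N]}\C\psi_\chi$. An element of $W_N^{\otimes k}$ is a function of $x_1,\dots,x_k$ with values in $(\C^n)^{\otimes k}$. It is a zero mode of order $m$ if it is non-zero, is multiplied by $(-1)^m$ under transpositions, and all its components vanish to order at least $m$ along $x_i=x_j$.

We reduce to scalar functions as follows. For a row vector $\eta\in\C^n$, let $\Lambda$ act by $a\cdot(x,\eta):=(x+a,\eta J_a(x)^{-1})$. We identify $\psi\in W_N$ with the function $\eta\,\psi(x)$ on the connected manifold $M:=(\R^2\times\C^n)/N\Lambda$. A zero mode in the above sense is then a zero mode on $M$. The group $G:=\Lambda/N\Lambda$ acts on $M$, and it acts on $\psi_\chi$ through $\chi$. In particular, every $G$-stable subspace of $W_N$ is spanned by some of the $\psi_\chi$.

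Let $\tau:\Lambda\to\Gamma$ be an isomorphism onto a lattice in $\C$, and let $\sigma$ be the Weierstrass sigma function of $\Gamma$. Let $\Theta_\chi$ be the space of entire functions $\theta$ such that translation by $\tau(a)$ multiplies $\theta/\sigma$ by $\chi(a)$. It is the space of sections of a line bundle of degree one on $\C/\Gamma$. Hence it is a line, which depends continuously on $\chi$. It is spanned by a function of the form $e^{\beta z}\sigma(z-u)$.

\begin{definition}
A real analytic band is \emph{ideal} if there are $\tau$ as above, a real analytic $z:\R^2\to\C$ with $z(x+a)=z(x)+\tau(a)$, and a nowhere vanishing real analytic $\mathcal N:\R^2\to\C^n$, such that for every $\chi$ we have $\psi_\chi=(\theta_\chi\circ z)\,\mathcal N$ with $\theta_\chi\in\Theta_\chi$.
\end{definition}

We will use the following remark twice.

\begin{remark}\label{actions}
For $N\geq5$, the group $(\Z/N)^2$ does not act faithfully on $\PP^1$, and a faithful action of it on a curve of genus one is by translations. The first statement follows from the list of finite subgroups of $PGL_2(\C)$. For the second, note that an automorphism which is not a translation commutes with at most four translations. An abelian group which contains it therefore has order at most $24$.
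\end{remark}

\subsection{A three-term relation}

Theorem \ref{inverse} loses a bounded number of functions on each torus. We remove this loss by deducing a closed condition and letting $N$ tend to infinity. Products below are products of functions of $(x,\eta)$.

\begin{proposition}\label{threeterm}
Suppose that, for some $m\geq2$ and $\gamma$, there are infinitely many $N$ such that $W_N$ has a zero mode of order $m$ with at least $(N^2-\gamma)/m$ particles. If $\alpha_1\beta_1=\alpha_2\beta_2=\alpha_3\beta_3$ in $\hat\Lambda$, then the three products $\psi_{\alpha_i}\psi_{\beta_i}$ are linearly dependent over $\C$.
\end{proposition}

\begin{proof}
Take a large $N$ as in the hypothesis, put $r:=N^2$, and let $B$, $W'$ and $C$ be as in Theorem \ref{inverse}. Write $K:=K(W')=\C(C)$.

For $g\in G$, the space $W'\cap gW'$ has dimension at least $r-2B$. If its ratios generated a proper subfield of $K$, we would have $r+B\geq2(r-2B-1)$, which is false for large $r$. Hence $K\subseteq gK$ for all $g$, so $K$ is $G$-stable. The $K$-line spanned by $W'$ is also $G$-stable, because $W'\cap gW'\neq0$. Its intersection with $W_N$ is therefore spanned by at least $r-B$ of the $\psi_\chi$. Let $f$ be one of these. Since $r-B>r/2$, the characters of the ratios $\psi_\chi/f$ generate $\hat\Lambda[N]$, and $G$ acts faithfully on $C$. The genus of $C$ is at most $B$. By Hurwitz's bound and Remark \ref{actions}, it is one, and $G$ acts by translations.

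After replacing $D$ by a linearly equivalent divisor, we have $W'\subseteq fL(D)$, with $|\deg D-r|\leq B$. For each $g$,
$$
W'\cap gW'\subseteq fL(\min(D,gD)),
$$
so $\deg\min(D,gD)\geq r-2B$. If $\|\cdot\|$ denotes the sum of the absolute values of the coefficients of a divisor, it follows that $\|D-gD\|\leq6B$.

On each $G$-orbit, choose a point $p$ for which the sum of $|D(q)-D(p)|$ over the points $q$ of the orbit is least. Let $D_0$ be the invariant divisor which has the coefficient $D(p)$ on this orbit. A minimum is at most an average, so
$$
\|D-D_0\|\leq\frac1r\sum_{g\in G}\|D-gD\|\leq6B.
$$
Since $G$ acts freely, $\deg D_0$ is a multiple of $r$. It differs from $r$ by at most $7B$, so it is $r$. The space $W_N\cap fL(D_0)$ is $G$-stable and has codimension at most $7B$ in $W_N$. Hence $\psi_\chi\in fL(D_0)$ for all $\chi\in\hat\Lambda[N]$, with at most $7B$ exceptions.

The direct image of $\mathcal O(2D_0)$ on the curve $C/G$ of genus one is a sum of line bundles of degree two, one for each character of $G$. Thus each character occurs twice in $L(2D_0)$. This proves the statement for $\alpha_i,\beta_i\in\hat\Lambda[N]$, provided that none of the six characters is exceptional.

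The tuples $(\alpha_i,\beta_i)$ with equal products form a torus isomorphic to $\hat\Lambda^4$. The number of exceptional characters is bounded. Hence, as $N\to\infty$, every point of this torus is a limit of tuples for which the statement has been proved. Linear dependence passes to the limit.
\end{proof}

\subsection{Characterization of ideal bands}

\begin{theorem}\label{main}
For a real analytic band the following are equivalent.

(i) For some $m\geq2$ and some constant $\gamma$, there are infinitely many $N$ such that $W_N$ has a zero mode of order $m$ with at least $(N^2-\gamma)/m$ particles.

(ii) The band is ideal.

(iii) For all $m\geq2$, $N\geq1$ and $1\leq k\leq N^2/m$, the space $W_N$ has a zero mode of order $m$ with $k$ particles.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). That (ii) implies (iii) is known \cite{HR,LVP,Wang}, and we recall the argument. Let $D_0$ be the sum of the $N^2$ points of $\Gamma/N\Gamma$ on $\C/N\Gamma$. Then $W_N=\psi_1\cdot z^*L(D_0)$. Choose effective divisors $A_1,\dots,A_m$ of degree $k$ with $\sum A_l\leq D_0$. For each $l$, form the $k\times k$ determinant of a basis of $L(A_l)$. The product of these $m$ determinants lies in $L(D_0)^{\otimes k}$ and gives a zero mode.

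Now assume (i). By compactness and continuity, there is an $N_0\geq5$ such that the elements of $W_{N_0}$ have no common zero in $\R^2$. Let $N$ be any multiple of $N_0$, and put $r:=N^2$. Let $E_N\subseteq\PP(W_N^*)$ be the Zariski closure of the image of $M$. It is irreducible and spans $\PP^{r-1}$. By Proposition \ref{threeterm}, the products of two elements of $W_N$ span a space of dimension at most $2r$. In terms of Hilbert functions, $h_{E_N}(2)\leq2r$.

For a general hyperplane $H$ we have $h_{E_N}(2)\geq r+h_{E_N\cap H}(2)$. Any $s\leq2r-3$ points in linearly general position in $\PP^{r-2}$ impose independent conditions on quadrics, as one sees by using pairs of hyperplanes. Since $r+1\leq2r-3$, the section $E_N\cap H$ cannot contain $r+1$ such points. If $\dim E_N\geq2$, this section would be irreducible and would span $H$, so it would contain arbitrarily many. Hence $E_N$ is a curve, and by the general position theorem its degree is at most $r$. By Clifford's theorem and Riemann--Roch, its geometric genus is at most one. The group $G$ acts faithfully on it, so by Remark \ref{actions} the genus is one and $G$ acts by translations. It follows that $W_N$ is a complete linear system of degree $r$, and that $E_N$ is smooth.

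For fixed $x$, the points $(x,\eta)$ map onto a non-empty linear subspace of $\PP^{r-1}$ which lies in $E_N$. This subspace must be a point. We thus obtain an equivariant real analytic map $\R^2\to E_N$ with Zariski dense image. Write $E_N=\C/\Gamma_N$, and lift the map to $z:\R^2\to\C$. Then $z(x+a)=z(x)+\tau(a)$ for a homomorphism $\tau:\Lambda\to\C$. The inclusion $W_{N_0}\subseteq W_N$ induces a non-constant morphism $E_N\to E_{N_0}$, which is affine on the universal covers. We can therefore choose the uniformizations so that $z$ and $\tau$ do not depend on $N$, and $\Gamma_N\subseteq\Gamma_{N_0}$.

Put $\Gamma_N^+:=\Gamma_N+\tau(\Lambda)$. Then $\Gamma_N^+/\Gamma_N\simeq(\Z/N)^2$, so $\Gamma_N=N\Gamma_N^+$. Since $\tau(\Lambda)$ maps onto $\Gamma_N^+/N\Gamma_N^+$, it has finite index $i_N$ in $\Gamma_N^+$, and $i_N$ is prime to $N$. Moreover, $i_N$ divides $i_{N_0}$. From now on we take $N$ divisible by $N_0i_{N_0}$. Then $i_N=1$, and $E_N=\C/N\Gamma$ with $\Gamma:=\tau(\Lambda)$.

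Each $\psi_\chi$ with $\chi\in\hat\Lambda[N]$ gives a section $s_\chi$ of $\mathcal O_{E_N}(1)$. Its divisor is $G$-invariant of degree $r$, so it is a single coset of $\Gamma$. Different characters give different cosets. The coset of $s_1$ is the set of poles of $s_\chi/s_1$ for a fixed non-trivial $\chi\in\hat\Lambda[N_0]$, so it does not depend on $N$. We translate $z$ so that this coset is $\Gamma$.

Trivialize the pull-back of $\mathcal O_{E_N}(1)$ to $\C$ so that $s_1=\sigma$. Then $s_\chi\in\Theta_\chi$, and
$$
\psi_\chi=(s_\chi\circ z)\,\mathcal N,\qquad\text{where }\mathcal N:=\psi_1/(\sigma\circ z).
$$
The $s_\chi$ have no common zero, so $\mathcal N$ is real analytic. The $\psi_\chi$ have no common zero, so $\mathcal N$ vanishes nowhere. As $z$ and $\mathcal N$ do not depend on $N$, we have $\C\psi_\chi=(\Theta_\chi\circ z)\,\mathcal N$ for all characters $\chi$ of finite order. By continuity this holds for all $\chi$, and the band is ideal.
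\end{proof}

\end{document}
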